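\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\ }

\begin{document}

\title{Working and Resting:\\ Fama's Conjecture in the Career Concerns Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a competitive labor market can induce efficient effort in the continuous-time version of Holmstr\"om's career concerns model. Let $r$ be the discount rate, $\gamma$ the volatility of ability, and $\sigma$ the noise in output. Holmstr\"om's stationary equilibrium approaches efficiency if and only if $\gamma/(r\sigma)\to\infty$. We prove that pure-strategy equilibria can approach efficiency if and only if $\gamma/(r\sigma)+\gamma/(r^{3/2}\sigma^2)\to\infty$. Effort can therefore be nearly efficient where Holmstr\"om's equilibrium has almost none. The new equilibria alternate work with brief spells of rest, during which high output is punished. When ability is fixed, or changes slowly enough, Holmstr\"om's equilibrium is the only one in pure strategies.
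\end{abstract}

\section{Introduction}

Can the labor market do the job of an incentive contract? \citet{Fama} conjectured that it can: a manager who shirks today is paid less tomorrow, and this prospect should be enough to make him work efficiently. \citet{Holmstrom} built the career concerns model to examine the conjecture, and his verdict was largely negative. If ability is fixed, effort dies out as the market learns. If ability keeps changing, effort settles below the efficient level, and it is close to that level only when beliefs adjust quickly relative to the discount rate.

This verdict concerns one equilibrium, in which effort is a deterministic function of time. But the wage pays for expected effort as well as expected ability, and the effort that the market expects may depend on past output. Two questions follow: (i) does the game have other equilibria? (ii) if it does, when is one of them nearly efficient? To our knowledge, both have remained open for the continuous-time model. The known results suggest that other equilibria have little to offer. Under Brownian noise, a manager of known ability exerts no effort in any public equilibrium, however small the noise \citep{FS}.\footnote{This makes continuous time the natural setting for the question. With periods of fixed length, trigger strategies can motivate a patient manager even when there is nothing to learn about him; see \citet{FL94}.}

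We show that hidden ability changes this conclusion. A manager who has shirked is better than the market believes, so he tends to beat its forecasts later on. The market can therefore deter shirking by punishing surprisingly high output at a later date. Two forces decide whether this is useful:
\begin{itemize}
\item The punishment discourages effort at the later date. When marginal cost is convex, effort is concave in incentives as long as it stays positive, and we show that the loss then always outweighs the gain.
\item Effort cannot fall below zero. Once the manager is at rest, discouraging him further costs no more output. Strong negative incentives can thus be packed into short spells, provided that output is precise enough to reveal past shirking.
\end{itemize}

Our main result says when the second force is strong enough to deliver efficiency. In the stationary model, with discount rate $r$, volatility of ability $\gamma$, and output noise $\sigma$, put
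\begin{equation}\label{eq:indices}
\kappa:=\frac{\gamma}{r\sigma},\qquad \Gamma:=\frac{\gamma}{r^{3/2}\sigma^2}.
\end{equation}
Holmstr\"om's equilibrium depends on $\kappa$ alone. We prove that equilibrium surplus can approach the first best if and only if $\kappa+\Gamma\to\infty$, and that the gain over Holmstr\"om's equilibrium vanishes as $\Gamma\to0$. We also prove that his equilibrium is unique when $\gamma$ is small relative to $r^2\sigma^3$. This covers his basic model of fixed ability, for every discount rate and noise level.

Three assumptions delimit the results. First, equilibria are in pure strategies. This strengthens the existence result, but our upper bounds and uniqueness theorem do not cover private randomization. Second, effort lies in a bounded interval, and its lower end matters: the manager cannot destroy output at will. Third, the efficiency theorem assumes that the variance of beliefs starts at its steady state. The uniqueness theorem allows any initial variance.

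After a review of earlier work, Section \ref{sec:model} sets up the model and Section \ref{sec:incentives} derives the manager's incentives in an arbitrary equilibrium. Section \ref{sec:main} contains the main theorem. Section \ref{sec:unique} treats uniqueness, Section \ref{sec:rest} explains why rest is needed, and Section \ref{sec:conclusion} concludes.

\paragraph{Related Literature.}
The paper draws on work on career concerns and on work on games with Brownian monitoring. \citet{Holmstrom} derives the deterministic equilibrium in discrete time; see \citet{Heinsalu} for corrections. The closest continuous-time paper is \citet{Cisternas}, who allows nonlinear payoffs, identifies a ratchet effect, and proves the existence of equilibria that are Markov in the market's belief. \citet{HL} raise effort by designing the ratings that the market sees. We leave the market's information as it is and drop the Markov restriction. \citet{BH} prove uniqueness in a model with a single breakthrough. \citet{DJT} obtain multiple equilibria from complementarity between ability and effort, which is absent here.

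The collapse of repeated-game incentives under Brownian monitoring is due to \citet{SS}, \citet{FL07}, and \citet{FS}. \citet{Bohren} adds a persistent public state and shows that perfect public equilibrium payoffs are the convex hull of Markov equilibrium payoffs. Our uniqueness theorem extends the collapse to a slowly moving hidden state, and our main theorem shows where the extension ends. That delayed information can help incentives goes back to \citet{AMP}. Here output is observed at once, and the delay comes from learning.

Several of our tools are borrowed. Proposition \ref{prop:foc} adapts the first-order condition that \citet{PJ} and \citet{DS} derive for contracts with learning. Like them, we verify global incentive compatibility by bounding the value of a manager who has deviated. Lemma \ref{lem:estimates} consists of standard estimates for backward stochastic differential equations \citep{EPQ}, and the test applied during rest is a sequential probability ratio test \citep{Wald}. \citet[Proposition 3]{BV} use convex marginal cost to make effort concave, and so to show that pooling beats sorting in a static model of grading. Theorem \ref{thm:rest} uses the same device across histories.

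\section{Model}\label{sec:model}

A risk-neutral manager works for a competitive market. His output is the sum of ability, effort, and noise. Nobody observes his ability, and only he observes his effort. At each date he is paid the output that the market expects of him.

Time is $t\in[0,\infty)$. Ability $\theta$ and cumulative output $X$ follow
\[
d\theta_t=\gamma\,dW'_t,\qquad dX_t=(\theta_t+a_t)\,dt+\sigma\,dW_t,
\]
where $\gamma\ge0$, $\sigma>0$, and $\theta_0$ is normal with mean $0$ and variance $v_0\geq 0$. The Brownian motions $W,W'$ and the variable $\theta_0$ are independent. We call the model \textit{stationary} if $\gamma>0$ and $v_0=\gamma\sigma$.

Effort $a_t$ lies in $[0,\bar a]$. Its cost $c$ is twice continuously differentiable on $[0,\bar a]$, with $c(0)=c'(0)=0$, $c''>0$, and $c'(\bar a)>1$. The surplus from effort is $f(a):=a-c(a)$. We write
\[
f^*:=\max f,\qquad \omega:=\max f-\min f,\qquad L:=\max \frac{|1-c'|}{c''}.
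\]
For $x\in\mathbb R$, let $\alpha(x)$ be the effort that maximizes $xa-c(a)$, and let $F(x):=f(\alpha(x))$. The function $F$ is $L$-Lipschitz, equals $0$ for $x\le0$, and increases strictly on $[0,1]$ up to $F(1)=f^*$.

A \textit{strategy} is a $[0,\bar a]$-valued process $a$ that is progressively measurable with respect to output. By Girsanov's theorem it defines a law $\Prob^a$. We write $\E^a_t$ for expectation conditional on output up to $t$. These laws are equivalent on every finite horizon, and we identify strategies that agree almost everywhere. If the market conjectures $\hat a$ and the manager uses $a$, his payoff is
\[
\E^a\int_0^\infty re^{-rt}\big(\E^{\hat a}_t[\theta_t]+\hat a_t-c(a_t)\big)\,dt .
\]

\begin{definition}
A strategy $\hat a$ is an \emph{equilibrium} if it maximizes the manager's payoff when the market conjectures $\hat a$.\footnote{No deviation is ever detected with certainty, so the market needs no off-path beliefs.}
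\end{definition}

The market breaks even, so the payoff in an equilibrium $a$ is the expected surplus $V=\E^a\int_0^\infty re^{-rt}f(a_t)\,dt\le f^*$. Let $\overline V$ be the supremum of equilibrium payoffs.

Measuring time in units of $1/r$ replaces $(r,\gamma,\sigma)$ by $(1,\gamma/\sqrt r,\sigma\sqrt r)$. This leaves payoffs, stationarity, $\kappa$, $\Gamma$, and $\gamma/(r^2\sigma^3)$ unchanged. All derivations below therefore take $r=1$, so that $\kappa=\gamma/\sigma$ and $\Gamma=\kappa/\sigma$.

\section{Equilibrium Incentives}\label{sec:incentives}

We first remove ability from the manager's payoff and recover Holmstr\"om's equilibrium. We then record two estimates for continuation values, and derive a condition that effort satisfies in every equilibrium.

We use the following facts from filtering theory \citep[Chapters 5 and 12]{LS}. The posterior mean $m^a_t:=\E^a_t[\theta_t]$ satisfies
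\[
dm^a_t=\kappa_t\sigma\,dB^a_t,\qquad \sigma\,dB^a_t:=dX_t-(a_t+m^a_t)\,dt,
\]
where $\dot\kappa_t=\kappa^2-\kappa_t^2$ and $\kappa_0=v_0/\sigma^2$. The innovation $B^a$ is a Brownian motion under $\Prob^a$, and every $\Prob^a$-martingale of the output filtration is a constant plus a stochastic integral with respect to $B^a$. The gain $\kappa_t$ is bounded and converges to $\kappa$. Define
\[
k(t,s):=\kappa_t\exp\Big(-\int_t^s\kappa_u\,du\Big),\qquad h_t:=\int_t^\infty e^{-(s-t)}k(t,s)\,ds .
\]
In the stationary model $\kappa_t=\kappa$, and $h_t$ is the constant $h:=\kappa/(1+\kappa)$.

\begin{lemma}\label{lem:payoff}
Suppose that the market conjectures $\hat a$ and the manager uses $a$. The market's error $\Delta:=m^{\hat a}-m^a$ satisfies $|\Delta_t|\le\bar a$ and
\begin{equation}\label{eq:bias}
\Delta_t=\int_0^tk(s,t)(a_s-\hat a_s)\,ds,\qquad
\sigma\,dB^{\hat a}_t=(a_t-\hat a_t-\Delta_t)\,dt+\sigma\,dB^a_t .
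\end{equation}
The manager's payoff is
\begin{equation}\label{eq:payoff}
\E^a\int_0^\infty e^{-t}\big[(1-h_t)\hat a_t+h_ta_t-c(a_t)\big]\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the two filters gives the second equation in \eqref{eq:bias} and $\dot\Delta_t=\kappa_t(a_t-\hat a_t-\Delta_t)$, which integrates to the first. The bound follows from $\int_0^tk(s,t)\,ds\le1$. The wage is $m^a_t+\Delta_t+\hat a_t$, and $\E^a m^a_t=0$. Finally, $\int_0^\infty e^{-t}\Delta_t\,dt=\int_0^\infty e^{-t}h_t(a_t-\hat a_t)\,dt$ by Fubini's theorem.
\end{proof}

When $\hat a$ is deterministic, \eqref{eq:payoff} is maximized by $a^H_t:=\alpha(h_t)$. So $a^H$ is the only deterministic equilibrium. We call it \textit{Holmstr\"om's equilibrium} and denote its payoff by $V^H$. In the stationary model $V^H=F(h)<f^*$.

Now fix a strategy $a$ and a bounded progressively measurable process $g$. The \textit{value} of $g$ is $D_t:=\E^a_t\int_t^\infty e^{-(s-t)}g_s\,ds$. By martingale representation,
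\begin{equation}\label{eq:bsde}
dD_t=(D_t-g_t)\,dt+\sigma Z_t\,dB^a_t
\end{equation}
for some process $Z$, which we call the \textit{sensitivity} of $D$. Adding a bounded deterministic function to $g$ does not change $Z$. For any process $Y$, let $\|Y\|_t^2:=\E^a_t\int_t^\infty e^{-(s-t)}Y_s^2\,ds$.

\begin{lemma}\label{lem:estimates}
\emph{(i)} For every $t$,
\[
\sigma^2\|Z\|_t^2\le\E^a_t\int_t^\infty e^{-(s-t)}(2D_sg_s-D_s^2)\,ds\le\|g\|_t^2 .
\]
\emph{(ii)} Let $g_0\in\mathbb R$ and $\lambda\ge0$. If $g_t\le g_0-\lambda D_t+L|Z_t|$ almost everywhere from date $T$ on, then $D_t\le g_0/(1+\lambda)$ for all $t\ge T$.
\end{lemma}

\begin{proof}
The bounded process $e^{-s}D_s^2$ has drift $e^{-s}(D_s^2-2D_sg_s+\sigma^2Z_s^2)$ and tends to zero. Localizing and integrating from $t$ gives the first inequality in (i). The second holds because $2Dg-D^2\le g^2$.

For (ii), fix $T'>T$ and change measure on $[0,T']$ so that $B^a_s-(L/\sigma)\int_0^s\operatorname{sgn}(Z_u)\,du$ is a Brownian motion. On $[T,T']$ the new drift of $D$ is $D-g+L|Z|\ge(1+\lambda)D-g_0$. So the bounded process $e^{-(1+\lambda)s}\big(D_s-g_0/(1+\lambda)\big)$ is a submartingale there. Its value at $t$ is at most a constant times $e^{-(1+\lambda)T'}$. Let $T'\to\infty$.
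\end{proof}

\begin{proposition}\label{prop:foc}
Let $a$ be an equilibrium, $U$ the value of $f(a)$, and $Z$ the sensitivity of $U$. Then, almost everywhere,
\[
a_t=\alpha(h_t+Z_t-P_t),\qquad\text{where}\quad P_t:=\E^a_t\int_t^\infty e^{-(s-t)}k(t,s)Z_s\,ds .
\]
\end{proposition}

\begin{proof}
Put $x_t:=h_t+Z_t-P_t$, $u_t:=\alpha(x_t)-a_t$, and $\mu_t:=u_t-\int_0^tk(s,t)u_s\,ds$, so that $|\mu_t|\le2\bar a$. For $\lambda\in[0,1]$ consider the strategy $b:=a+\lambda u$. By \eqref{eq:bias},
\[
dU_t=\big(U_t-f(a_t)+\lambda\mu_tZ_t\big)\,dt+\sigma Z_t\,dB^b_t .
\]
Apply It\^o's formula to $e^{-t}U_t^2$ and use $2|U\mu Z|\le\sigma^2Z^2/2+2U^2\mu^2/\sigma^2$. This shows that $\E^b\int_0^\infty e^{-t}Z_t^2\,dt$ is bounded uniformly in $\lambda$. Hence $\int e^{-t}Z_t\,dB^b_t$ is a square-integrable martingale, and
\[
\E^b\int_0^\infty e^{-t}f(a_t)\,dt=U_0+\lambda\,\E^b\int_0^\infty e^{-t}\mu_tZ_t\,dt .
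\]
The deviation to $b$ is unprofitable, so for $\lambda>0$ formula \eqref{eq:payoff} gives
\[
\E^b\int_0^\infty e^{-t}\Big[h_tu_t+\mu_tZ_t-\frac{c(a_t+\lambda u_t)-c(a_t)}{\lambda}\Big]dt\le0 .
\]
Let $\lambda\to0$. By the Cauchy--Schwarz inequality, the dates after $T$ contribute $O(e^{-T/2})$, uniformly in $\lambda$. On $[0,T]$, the density of $\Prob^b$ with respect to $\Prob^a$ tends to $1$ in $L^2(\Prob^a)$. We may therefore pass to the limit, and Fubini's theorem turns the result into
\[
\E^a\int_0^\infty e^{-t}\big(x_t-c'(a_t)\big)\big(\alpha(x_t)-a_t\big)\,dt\le0 .
\]
Because $c$ is strictly convex, the integrand is positive wherever $a_t\ne\alpha(x_t)$.
\end{proof}

Proposition \ref{prop:foc} splits the return to effort into three parts. The first, $h_t$, is the gain in perceived ability. The second, $Z_t$, is the effect of current output on future surplus. The third, $-P_t$, is the ratchet effect: effort raises the market's forecasts, so later output looks worse. If falling short of forecasts is later rewarded, then $P_t<0$ and the ratchet effect encourages effort.

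\section{Nearly Efficient Equilibria}\label{sec:main}

Holmstr\"om's stationary equilibrium approaches the first best exactly when $\kappa\to\infty$. The following theorem gives the corresponding condition for the whole set of equilibria, in terms of the indices in \eqref{eq:indices}.

\begin{theorem}\label{thm:main}
Consider the stationary model.
\begin{itemize}
\item[(i)] Every equilibrium payoff $V$ satisfies $V-V^H\le L\,\Gamma\sqrt{\omega(f^*-V)}$.
\item[(ii)] For every $\varepsilon>0$ there is a number $\bar\Gamma$, depending only on $\varepsilon$ and the cost function, such that some equilibrium has payoff above $f^*-\varepsilon$ whenever $\Gamma\ge\bar\Gamma$.
\end{itemize}
Consequently, along any sequence of parameters $(r,\gamma,\sigma)$,
\[
\overline V\to f^*\qquad\text{if and only if}\qquad \frac{\gamma}{r\sigma}+\frac{\gamma}{r^{3/2}\sigma^2}\to\infty .
\]
\end{theorem}

\begin{proof}
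For (i), let $a$ be an equilibrium and let $D$ be the value of $g:=f(a)-f^*$. Since $g_t\in[-\omega,0]$, we have $\|g\|_t^2\le-\omega D_t$. As $k(t,s)\le\kappa$, Lemma \ref{lem:estimates}(i) gives
\[
|P_t|\le\kappa\|Z\|_t\le\Gamma\|g\|_t\le\Gamma\sqrt{-\omega D_t}.
\]
Put $\ell:=f^*-V^H>0$ and $b:=L\Gamma\sqrt\omega$, and let $u>0$ solve $u^2+bu=\ell$. By Proposition \ref{prop:foc} and the Lipschitz property of $F$,
\[
g_t\le-\ell+L|Z_t|+b\sqrt{-D_t}\le-\ell+\frac{bu}{2}-\frac{b}{2u}D_t+L|Z_t| .
\]
Here $-\ell+bu/2=-u^2\big(1+b/(2u)\big)$, so Lemma \ref{lem:estimates}(ii) yields $f^*-V=-D_0\ge u^2$. Hence $(f^*-V)+b\sqrt{f^*-V}\ge\ell$, which is (i).

Part (ii) requires a construction, which is carried out in the appendix.

Suppose that $\kappa+\Gamma\to\infty$, and fix $\varepsilon>0$. Far enough along the sequence, either $\Gamma\ge\bar\Gamma$ or $F(h)>f^*-\varepsilon$. So $\overline V\to f^*$. Conversely, suppose that $\overline V\to f^*$ while $\kappa+\Gamma$ is bounded along a subsequence. Then (i) forces $V^H\to f^*$ along that subsequence. This is impossible, because $h$ is bounded away from $1$ there.
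\end{proof}

The equilibria in (ii) work as follows. The manager exerts nearly efficient effort for a fixed spell, and then rests. During the rest, the market runs a short sequential test of whether output exceeds its forecast. If the test finds that it does, play reverts to Holmstr\"om's equilibrium forever. Otherwise work resumes. A manager who has worked almost always passes. One who has shirked is underrated and is more likely to fail. He cannot hide this by working less, since he is already doing nothing.

The index $\Gamma$ measures the power of such a test. For small $\kappa$, shirking for a time of order $1/r$ moves the market's belief by an amount of order $\gamma/(r\sigma)$. Over the same length of time, average output has standard error $\sigma\sqrt r$. The ratio of the two is $\Gamma$.

\paragraph{Example.} Let $c(a)=a^2/2$ on $[0,2]$, so that $f^*=\omega=1/2$ and $L=1$. Take $r=1$ and $\gamma=\sigma^n$, and let $\sigma\to0$. If $n<1$, Holmstr\"om's equilibrium is efficient in the limit. If $n>2$, then $\overline V\to0$. For $1<n<2$, Holmstr\"om's effort and surplus tend to $0$, and yet $\overline V\to1/2$.

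\section{Uniqueness}\label{sec:unique}

By Theorem \ref{thm:main}, the equilibrium is not unique when $\gamma$ and $\sigma$ are scaled down far enough in the same proportion. We now show that it is unique when $\gamma$ alone is small. The prior variance $v_0$ is arbitrary in this section.

\begin{theorem}\label{thm:unique}
If $3L^2\gamma<r^2\sigma^3$, then Holmstr\"om's equilibrium is the only equilibrium. In particular, it is the only equilibrium whenever ability is fixed.
\end{theorem}

\begin{proof}
Let $a$ be an equilibrium, and let $D$ be the value of $g_t:=f(a_t)-F(h_t)$. By Proposition \ref{prop:foc},
\begin{equation}\label{eq:lip}
|g_t|\le L|Z_t|+L|P_t| ,
\end{equation}
and it suffices to prove that $Z=0$.

We begin with late dates. Let $k_T^2:=\sup_{t\ge T}\int_t^\infty e^{-(s-t)}k(t,s)^2\,ds$. As $T\to\infty$, $k_T^2$ tends to $\kappa^2/(1+2\kappa)$, which is at most $\min\{\kappa^2,\kappa/2\}$. So the limit of $2L^2k_T(1+k_T)$ is at most $3L^2\kappa$, which is less than $\sigma^2$ by assumption. Fix $T$ with $2L^2k_T(1+k_T)<\sigma^2$.

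Let $\bar z$ be the least constant such that $\|Z\|_t\le\bar z$ almost surely for every $t\ge T$. It is finite by Lemma \ref{lem:estimates}(i). For $t\ge T$, the Cauchy--Schwarz inequality gives $|P_t|\le k_T\bar z$. Lemma \ref{lem:estimates}(ii), applied to $g$ and to $-g$, then gives $|D_t|\le Lk_T\bar z$. Substituting this and \eqref{eq:lip} into Lemma \ref{lem:estimates}(i), we obtain
\[
\sigma^2\bar z^2\le2L^2k_T(1+k_T)\,\bar z^2 .
\]
Hence $\bar z=0$, and both $Z$ and $D$ vanish from date $T$ on.

For the dates before $T$, let $\lambda>0$ and apply It\^o's formula to $e^{\lambda t}D_t^2$. Since $D_T=0$,
\[
\sigma^2\,\E^a\!\int_0^T\! e^{\lambda t}Z_t^2\,dt\le\E^a\!\int_0^T\! e^{\lambda t}(2D_tg_t-\lambda D_t^2)\,dt\le\frac{2L^2}{\lambda}\,\E^a\!\int_0^T\! e^{\lambda t}(Z_t^2+P_t^2)\,dt .
\]
With $\hat\kappa:=\sup_t\kappa_t$, we have $e^{\lambda t}P_t^2\le\hat\kappa^2T\,\E^a_t\int_t^Te^{\lambda s}Z_s^2\,ds$. So the right side is at most $2L^2\lambda^{-1}(1+\hat\kappa^2T^2)\,\E^a\int_0^Te^{\lambda t}Z_t^2\,dt$. For large $\lambda$ this forces $Z=0$ on $[0,T]$.
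\end{proof}

When $\gamma=0$ we have $h_t\le\kappa_t\to0$, so Holmstr\"om's conclusion that effort dies out requires no selection among pure-strategy equilibria. Late in a career, shirking moves beliefs too little to leave a usable trace. Play is then pinned down at late dates, and the remaining game unravels backward.

\section{Equilibria without Rest}\label{sec:rest}

The equilibria of Theorem \ref{thm:main}(ii) sometimes prescribe zero effort. With convex marginal cost, no improvement on Holmstr\"om's equilibrium can avoid this, whatever the value of $\Gamma$.

\begin{theorem}\label{thm:rest}
Consider the stationary model, and suppose that $c'$ is convex. Every equilibrium other than $a^H$ in which effort is almost everywhere positive has payoff strictly below $V^H$.
\end{theorem}

\begin{proof}
Let $a$ be an equilibrium with positive effort, so that $h+Z_t-P_t>0$. The function $\alpha$ is concave on $[0,\infty)$, and $f$ is concave. So, with $\nu:=(1-h)/c''(\alpha(h))>0$,
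\[
F(x)-F(h)\le(1-h)\big(\alpha(x)-\alpha(h)\big)\le\nu(x-h)\qquad\text{for all }x\ge0 .
\]
Thus $g:=f(a)-F(h)$ satisfies $g_t\le\nu(Z_t-P_t)$. Since $k(t,s)=\kappa e^{-\kappa(s-t)}$, Fubini's theorem gives
\begin{equation}\label{eq:budget}
P_t=\kappa\,\E^a_t\int_t^\infty e^{-(s-t)}(Z_s-P_s)\,ds .
\end{equation}
The value $D$ of $g$ therefore satisfies $\kappa D_t\le\nu P_t$, and so $g_t\le\nu Z_t-\kappa D_t$.

On any finite horizon, change measure so that $B^a_t-\nu t/\sigma$ is a Brownian motion. By \eqref{eq:bsde}, $e^{-(1+\kappa)t}D_t$ is then a submartingale. As $D$ is bounded and the horizon is arbitrary, $D_t\le0$ for all $t$. If $D_0=V-V^H$ equals $0$, this nonpositive submartingale vanishes identically. Then $Z=0$ and $a=a^H$.
\end{proof}

Equation \eqref{eq:budget} gives the price of using the ratchet effect. To make $P_t$ negative, the future marginal return to effort must be below $h$ on average. If surplus is concave in that return, it then falls short of $F(h)$. Concavity fails at zero, where $F$ becomes flat, and the spells of rest exploit this kink.

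\section{Conclusion}\label{sec:conclusion}

In the stationary career concerns model, Fama's conjecture holds in the limit under either of two conditions, and in pure strategies under no other. The first is Holmstr\"om's: beliefs respond quickly to output. The second is that output is precise enough to expose the bias that past shirking leaves in those beliefs. Under the second condition, nearly efficient effort can be sustained even when the direct reputational return to effort is negligible. If ability never changes, this channel closes and Holmstr\"om's equilibrium is unique.

We have not located the exact boundary between uniqueness and multiplicity. In the example, uniqueness holds for small $\sigma$ if $n>3$ and fails if $1<n<2$. For $2<n\le3$ we know only that the gain from any other equilibrium vanishes.

\newpage
\section*{Appendix: Proof of Theorem \ref{thm:main}(ii)}

We first fix notation. Given a conjecture $\hat a$ and a strategy $a$, call $\xi:=\Delta/\kappa$ the manager's \textit{credit}. It is bounded, starts at $0$, and satisfies
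\[
\dot\xi_t=a_t-\hat a_t-\kappa\xi_t .
\]
By Lemma \ref{lem:payoff}, the manager's payoff is $F(h)+\E^a\int_0^\infty e^{-t}\varphi(\hat a_t,a_t)\,dt$, where
\[
\varphi(\hat a,a):=(1-h)\hat a+ha-c(a)-F(h).
\]
We have $|\varphi|\le K:=2\bar a+c(\bar a)$, and $\varphi(\alpha(h),a)\le0$ with equality at $a=\alpha(h)$.

For $y\in[-1,1]$ and $u\in\mathbb R$, define the smooth functions
\[
q(y,u):=\frac{\int_y^1e^{us}\,ds}{\int_{-1}^1e^{us}\,ds},\qquad S(u):=q(0,u)=\frac1{1+e^{-u}} .
\]
Then $q_{yy}=uq_y$, $q_y<0$, $q(-1,u)=1$, and $q(1,u)=0$. So $q(y,u)$ is the probability that a Brownian motion with drift $-u$ and variance rate $2$, started at $y$, reaches $-1$ before $1$.

Steps 1--3 construct a strategy and compute its payoff. Steps 4--7 show that no deviation is profitable.

\step{Step 1: Constants.}
Fix $0<\bar h<x<1$ with $F(\bar h)>f^*-\varepsilon$. If $h\ge\bar h$, Holmstr\"om's equilibrium already has the required payoff. We may thus assume that $\kappa\le\bar\kappa:=\bar h/(1-\bar h)$. The quantities in Steps 1 and 2 make sense, and are continuous in $\kappa$, on the compact interval $[0,\bar\kappa]$. All constants and estimates below are uniform in $\kappa$.

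Put $d_0:=F(x)-F(\bar h)>0$, $p:=x-h\geq x-\bar h$, and $p_s:=pe^{(1+\kappa)s}$. Fix $\tau>0$ so small that $h+p_\tau\le1$ and $K\tau\le d_0/8$. Then
\[
G:=\int_0^\tau e^{-s}\big[F(h+p_s)-F(h)\big]\,ds\ \ge\ (1-e^{-\tau})\big(F(x)-F(h)\big).
\]

\step{Step 2: A linear system.}
Given $M>0$ and $\delta\ge0$, we look for numbers $D,\eta$ and functions $A,N$ on $[-1,1]$ such that
\begin{gather}
A''-MA'=\delta\big(A+F(h)\big),\quad A(-1)=D,\quad A(1)=0,\quad D=G+e^{-\tau}A(0),\label{eq:A}\\
N''-MN'-A'=\delta(1+\kappa)N,\quad N(-1)=p\eta,\quad N(1)=0,\quad N(0)=p_\tau\eta.\label{eq:N}
\end{gather}
For $\delta=0$ the unique solution is $A=Dq(\cdot,M)$ and $N=p\eta\,q(\cdot,M)+Dq_u(\cdot,M)$, with
\[
D=\frac{G}{1-e^{-\tau}S(M)},\qquad \eta=\frac{DS'(M)}{p_\tau-pS(M)} .
\]
Write $\beta:=p\eta/D$. We fix $M>1$ so large that $Ke^{-M}<d_0/16$ and that, for $\delta=0$,
\begin{align}
&D>d_0/2,\qquad \eta>0,\label{eq:C1}\\
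&F(h)+D>\max\big\{F(\bar h),\ x\alpha(x)-c(\alpha(x))\big\},\label{eq:C2}\\
&(2M+1)(\beta+e^{-M})<1/20,\label{eq:C3}\\
&2(p_\tau-p)\eta>D-A(0).\label{eq:C4}
\end{align}
This is possible for the following reasons. As $M\to\infty$, $D$ tends to $G/(1-e^{-\tau})\ge F(x)-F(h)\ge d_0$, and both terms in the maximum are below $F(x)$. This gives \eqref{eq:C1} and \eqref{eq:C2}. The bound $\beta\le e^{-M}/\tau$ gives \eqref{eq:C3}. Since $S'=S(1-S)$, condition \eqref{eq:C4} reads $2(p_\tau-p)S(M)>p_\tau-pS(M)$, which holds when $S(M)$ is near $1$.

For general $\delta$, \eqref{eq:A} and \eqref{eq:N} reduce to four linear equations in $D$, $A'(-1)$, $\eta$, and $N'(-1)$. Their coefficients are smooth in $\delta$, and the system is nonsingular at $\delta=0$. So there is $\delta_0>0$ such that, for $\delta\le\delta_0$, the solution is unique, is continuous in $\delta$, and differs from the solution at $\delta=0$ by $O(\delta)$, in the $C^2$ norm for $A$ and $N$. For small $\delta_0$, conditions \eqref{eq:C1}--\eqref{eq:C4} persist, and $\eta$ is bounded above and bounded below by some $\underline\eta>0$. We shall reduce $\delta_0$ finitely many more times.

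We will show that $F(h)+D$ is an equilibrium payoff whenever $\kappa\in(0,\bar\kappa]$, $\delta\in(0,\delta_0]$, and
\begin{equation}\label{eq:Gamma}
\Gamma=\frac1{\eta\sqrt{2\delta}} .
\end{equation}
By \eqref{eq:C2}, this payoff exceeds $f^*-\varepsilon$. For each $\kappa$, the right side of \eqref{eq:Gamma} is continuous in $\delta$ and tends to infinity as $\delta\to0$. It therefore takes every value at or above $\bar\Gamma:=1/(\underline\eta\sqrt{2\delta_0})$, and part (ii) will follow.

\step{Step 3: The strategy.}
The strategy $\hat a$ begins with a \textit{work phase}. A work phase lasts for time $\tau$ and prescribes effort $\alpha(h+p_s)$ at time $s$ after its start. It is followed by a \textit{rest phase}, which prescribes effort $0$. In a rest phase that starts at $t_0$, let
\[
y_t:=\sqrt{2/\delta}\,\big(B^{\hat a}_t-B^{\hat a}_{t_0}\big)-M(t-t_0)/\delta .
\]
If $y$ reaches $-1$ before $1$, the manager \textit{passes} and a new work phase begins. If it reaches $1$ first, he \textit{fails} and $\hat a=\alpha(h)$ forever after. The process $B^{\hat a}$ is computed from output and past prescriptions, and each cycle lasts at least $\tau$. So this defines $\hat a$ recursively as a function of output.

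Let $z:=\xi/\eta$. By \eqref{eq:Gamma} we have $\sqrt{2/\delta}/\sigma=1/(\kappa\eta\delta)$. Hence \eqref{eq:bias} shows that, during a rest phase and under any strategy $a$,
\begin{equation}\label{eq:yz}
dy_t=\frac1\delta\Big(\frac{a_t}{\kappa\eta}-M-z_t\Big)dt+\sqrt{2/\delta}\,dB^a_t,\qquad dz_t=\Big(\frac{a_t}{\eta}-\kappa z_t\Big)dt .
\end{equation}

Suppose that $a=\hat a$, so that $z=0$. The flow $\varphi$ equals $-F(h)$ during rest and $0$ after failure, and its discounted integral over a work phase is $G$. By It\^o's formula and \eqref{eq:A}, a rest phase that is followed by the value $D$ after a pass and $0$ after a failure is worth $A(0)$. A whole cycle is then worth $G+e^{-\tau}A(0)=D$. Iterating over $n$ cycles leaves a remainder $O(e^{-n\tau})$. So following $\hat a$ yields $F(h)+D$.

To bound the payoff from deviating, we use the functions
\[
\Phi_w(\xi):=\max\{D+p\xi,\ D/2\},\qquad \Phi_r(\xi):=\max\{A(0)+p_\tau\xi,\ D/4\}
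\]
at the start of work phases and rest phases, respectively.

\step{Step 4: Work phases.}
Measure time from the start of a work phase. We claim that every effort path satisfies
\begin{equation}\label{eq:work}
\int_0^\tau e^{-s}\varphi(\hat a_s,a_s)\,ds+e^{-\tau}\Phi_r(\xi_\tau)\le\Phi_w(\xi_0).
\end{equation}
If $\Phi_r(\xi_\tau)=D/4$, the left side is at most $K\tau+D/4\le D/2$. Otherwise we use $\frac{d}{ds}(e^{-s}p_s\xi_s)=e^{-s}p_s(a_s-\hat a_s)$ to write it as
\[
e^{-\tau}A(0)+p\xi_0+\int_0^\tau e^{-s}\big[\hat a_s+(h+p_s)(a_s-\hat a_s)-c(a_s)-F(h)\big]\,ds .
\]
The integrand is largest at $a_s=\alpha(h+p_s)=\hat a_s$. So the expression is at most $e^{-\tau}A(0)+p\xi_0+G=D+p\xi_0$.

\step{Step 5: A supersolution for rest phases.}
Let $I:=[-2M-1,3]$. By \eqref{eq:C3}, $|\beta z|<1/20$ on $I$, and so $\Phi_w(\eta z)=D(1+\beta z)$ there. For a function $\Psi(y,z)$, define
\[
\mathcal L\Psi:=\Psi_{yy}-(M+z)\Psi_y-\delta\big(\Psi+\kappa z\Psi_z+F(h)\big).
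\]
We claim that, for small $\delta_0$, there is a smooth function $\Psi$ on $[-1,1]\times I$ such that
\begin{itemize}
\item[(a)] $\Psi(-1,z)\ge\Phi_w(\eta z)$ and $\Psi(1,z)\ge0$;
\item[(b)] $\mathcal L\Psi\le0$;
\item[(c)] $\Psi(0,z)\le A(0)+p_\tau\eta z$;
\item[(d)] $\Psi_y/(\kappa\eta\delta)+\Psi_z/\eta+h\le-\Lambda$, where $\Lambda:=(K+\max|\Psi|)/\eta$.
\end{itemize}

Start from $\Psi^0(y,z):=D(1+\beta z)\,q(y,M+z)$, which solves $\Psi^0_{yy}=(M+z)\Psi^0_y$. By Step 2, the functions $R_0:=A-\Psi^0(\cdot,0)$ and $R_1:=N-\Psi^0_z(\cdot,0)$ vanish at $y=\pm1$ and are $O(\delta)$ in $C^2$. Let $\Psi^1:=\Psi^0+R_0+zR_1$. Then $\Psi^1(\cdot,0)=A$ and $\Psi^1_z(\cdot,0)=N$. The differential equations in \eqref{eq:A} and \eqref{eq:N} say that $\mathcal L\Psi^1$ and its first $z$-derivative vanish at $z=0$. Its second $z$-derivative is
\[
-2R_1'-\delta\,\partial_z^2\big(\Psi^0+\kappa z\Psi^0_z\big)=O(\delta).
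\]
So $\mathcal L\Psi^1\le C\delta z^2$ for some constant $C>0$. Let $\chi(y):=e^{2(M+4)}-e^{(M+4)(y+1)}$. Then $\chi\ge0$, and $\chi''-(M+z)\chi'\le-1$ for $z\le3$. Hence
\[
\Psi:=\Psi^1+C\delta z^2\chi(y)
\]
satisfies (a) and (b).

For (c), let $H(z):=(1+\beta z)S(M+z)$. On $[1-M,3]$ we have $2S(M+z)-1>0.46$, $1+\beta z>0.95$, and $2\beta<0.1$. Therefore
\[
H''(z)=S'(M+z)\big[2\beta-(1+\beta z)\big(2S(M+z)-1\big)\big]\le-S'(M+3)/3 .
\]
On $[-2M-1,1-M]$ we have $H(z)\le S(1)<0.74$. There, \eqref{eq:C3} gives $H(0)+H'(0)z>0.9$, because $H(0)>0.95$ and $0<H'(0)\le\beta+e^{-M}$. So there is $c_0>0$, depending only on $M$, such that $H(z)\le H(0)+H'(0)z-c_0z^2$ on $I$. It follows that
\[
\Psi(0,z)\le A(0)+N(0)z-\big(Dc_0-C\delta\chi(0)\big)z^2 .
\]
Since $N(0)=p_\tau\eta$, this proves (c) for small $\delta_0$.

Finally, $\Psi_y=D(1+\beta z)q_y(y,M+z)+O(\delta)$ is negative and bounded away from zero, while $\Psi$, $\Psi_z$, $\eta$, and $1/\eta$ are bounded. As $0<\kappa\le\bar\kappa$, (d) holds for small $\delta_0$.

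\step{Step 6: Rest phases.}
Fix any strategy $a$, and let $J_t:=\E^a_t\int_t^\infty e^{-(s-t)}\varphi(\hat a_s,a_s)\,ds$. Then $|J|\le K$, and $J\le0$ at the time of a failure. Let $\iota\in[0,K]$ be the least nonnegative number such that, almost surely, $J\le\Phi_w(\xi)+\iota$ at the start of every work phase. We claim that
\begin{equation}\label{eq:rest}
J\le\Phi_r(\xi)+\iota\quad\text{at the start of every rest phase.}
\end{equation}

Condition on the history at the start of a rest phase, and measure time and $B^a$ from that moment. Let $\zeta\le\infty$ be the length of the phase. For every stopping time $\rho\le\zeta$,
\begin{equation}\label{eq:dp}
J_0=\E^a\Big[\int_0^\rho e^{-t}\varphi(0,a_t)\,dt+e^{-\rho}J_\rho\Big],
\end{equation}
where terms multiplied by $e^{-\rho}$ are zero if $\rho=\infty$. We distinguish three cases.

\medskip\noindent\textit{Case 1: $z_0\ge2$.} The credit stays nonnegative throughout the phase. So $J_\zeta\le D+p\xi_\zeta+\iota$, whether the manager passes or fails. By \eqref{eq:C2},
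\[
\varphi(0,a_t)+e^{t}\frac{d}{dt}\big[e^{-t}(D+p\xi_t)\big]=xa_t-c(a_t)-F(h)-D-(1+\kappa)p\xi_t\le0 .
\]
Taking $\rho=\zeta$ in \eqref{eq:dp} gives $J_0\le D+p\xi_0+\iota$. Since $\xi_0\ge2\eta$, \eqref{eq:C4} shows that this is at most $A(0)+p_\tau\xi_0+\iota$.

\medskip\noindent\textit{Case 2: $z_0\le-2M-1$.} Take $\rho:=\min\{\zeta,\sqrt\delta\}$. For small $\delta_0$ and $t\le\rho$,
\[
z_t\le z_0e^{-\kappa t}+\bar at/\eta\le-2M .
\]
So \eqref{eq:yz} gives $y_t\ge y^0_t:=Mt/\delta+\sqrt{2/\delta}\,B^a_t$ for $t\le\rho$. If $y^0$ leaves $(-1,1)$ through $1$ by time $\sqrt\delta$, the manager has failed by then, and $J_\rho\le0$. The process $t\mapsto y^0_{\delta t}$ is a Brownian motion with drift $M$ and variance rate $2$. The probability of this event therefore depends only on $M$ and $\delta$, and tends to $S(M)>1-e^{-M}$ as $\delta\to0$. For small $\delta_0$, \eqref{eq:dp} yields
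\[
J_0\le K\sqrt\delta+Ke^{-M}\le d_0/8\le D/4 .
\]

\medskip\noindent\textit{Case 3: $-2M-1<z_0<2$.} Let $\rho$ be the smaller of $\zeta$ and the first time at which $\int_0^ta_s\,ds=\eta$. Up to $\rho$ we have $0\le z_t-z_0e^{-\kappa t}\le1$, so $z_t\in I$. By \eqref{eq:yz}, (b), and (d), the process $e^{-t}\Psi(y_t,z_t)+\int_0^te^{-s}\varphi(0,a_s)\,ds$ has drift
\[
e^{-t}\Big[\frac{\mathcal L\Psi}{\delta}+a_t\Big(\frac{\Psi_y}{\kappa\eta\delta}+\frac{\Psi_z}{\eta}+h\Big)-c(a_t)\Big]\le-\Lambda e^{-t}a_t .
\]
Its martingale part is square integrable, because $\Psi_y$ is bounded. Hence
\[
\E^a\Big[\int_0^\rho e^{-t}\varphi(0,a_t)\,dt+e^{-\rho}\Psi(y_\rho,z_\rho)+\Lambda\int_0^\rho e^{-t}a_t\,dt\Big]\le\Psi(0,z_0).
\]
If $\rho=\zeta<\infty$, then $J_\rho\le\Psi(y_\rho,z_\rho)+\iota$ by (a). If $\rho<\zeta$, then
\[
\Lambda\int_0^\rho e^{-t}a_t\,dt\ge e^{-\rho}\Lambda\eta\ge e^{-\rho}\big(J_\rho-\Psi(y_\rho,z_\rho)\big).
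\]
So \eqref{eq:dp} and (c) give $J_0\le\Psi(0,z_0)+\iota\le A(0)+p_\tau\xi_0+\iota$. This completes the proof of \eqref{eq:rest}.

\step{Step 7: Conclusion.}
By \eqref{eq:work} and \eqref{eq:rest}, $J\le\Phi_w(\xi)+e^{-\tau}\iota$ at the start of every work phase. The minimality of $\iota$ forces $\iota=0$. At date $0$ the credit is zero, so the strategy $a$ earns at most $F(h)+\Phi_w(0)=F(h)+D$. By Step 3, $\hat a$ earns exactly this amount. Hence $\hat a$ is an equilibrium. \hfill$\square$

\newpage
\end{document}
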